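\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\Zh{\widehat{\mathbb{Z}}}
\def\GT{\widehat{GT}}
\def\PaB{\widehat{PaB}}
\def\F{\mathcal{F}}
\def\Tr{\mathrm{Tr}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Discrete torsion and $\GT$]{Discrete torsion and the Grothendieck--Teichm\"uller group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the twists of $G$--Frobenius algebras which are natural in the algebra and in the group, without assuming that they act by scalars. All of them are invertible, and up to isomorphism they form the group $H^2(G,k^*)\rtimes\GT$. The first factor is discrete torsion. The second is the profinite Grothendieck--Teichm\"uller group, which acts by explicit formulas. In particular the absolute Galois group of $\mathbb{Q}$ acts faithfully by linear twists that are not discrete torsion. Lastly, we show that the classification fails if naturality in the group is dropped.
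\end{abstract}
\maketitle

\section*{Introduction}

$G$--Frobenius algebras [K1,T] are the group graded, non--commutative counterparts of Frobenius algebras which belong to global quotients by a finite group $G$. The orbifold cohomology rings of [FG] are examples. Kaufmann showed in [K2] that tensoring with twisted group rings gives an action of $H^2(G,k^*)$ on these algebras, and identified it with the discrete torsion of [V]. His main theorem is a converse. If a rule rescales the product and the group action on the sectors by constants, and works for every $G$--Frobenius algebra, then it is discrete torsion.

In this paper we remove the assumption that the rule is a rescaling. Discrete torsion commutes with algebra homomorphisms, and also with passing to subgroups and extensions of $G$. We call a twist with these properties natural, and we allow it to change the grading, the action and the product in any way whatsoever. The main result, Theorem \ref{main}, is that up to isomorphism
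$$
\{\text{natural twists}\}= H^2(G,k^*)\rtimes\GT .
$$
This holds for every finite group, every character and every field of characteristic zero. An element $\g=(\l,f)$ of the profinite Grothendieck--Teichm\"uller group $\GT$, with $\l=2m+1$, acts as follows. It keeps the group action, takes $A_{g^\l}$ as the new $g$--twisted sector, and multiplies $a\in A_{g^\l}$ with $b\in A_{h^\l}$ by
\begin{equation}\label{formula}
a*b=\vp_{f(g,(gh)^{-1})}\big(a\,\vp_{g^{-m}f(g,h)^{-1}}(b)\big).
\end{equation}
For instance $(-1,1)$ gives the opposite algebra. For no $\g\neq1$ is this twist discrete torsion.

The idea of deforming braided categories by $\GT$ is due to Drinfeld [Dr], and we use his description of $\GT$ in the operadic form of [Fr,H,DLL]. The relevant braided category is that of modules over the Drinfeld double, in which $G$--Frobenius algebras were placed in [K2,KP]. For one group, its braided autoequivalences are studied in [NR]. Schauenburg [S] considered autoequivalences coming from power maps and observed that in general they are not monoidal. Grothendieck--Teichm\"uller actions in higher genus are constructed in [LNS,BR]. They are related to the fact that (\ref{formula}) preserves the trace axiom, which is a genus one relation, but we give a direct proof which does not use them. We do not know of an earlier classification of twists beyond rescalings. The main work is to show that an arbitrary natural twist is given by a single pair of profinite words and a cocycle, and that this pair is automatically invertible.

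The paper is organized as follows:

The first section contains the definitions, the main theorem and a construction of sufficiently many $G$--Frobenius algebras.

In the second section we study universal operations, and identify those that yield a new product with the elements of $\GT$.

In the third section we prove that $\GT$ acts, and compare this action with discrete torsion.

The fourth section shows that there are no other natural twists.

In the fifth section we show that for a single group, taken in isolation, there can be many more twists. We do not classify these.

\section{$G$--Frobenius algebras}

Throughout, $k$ is a field of characteristic zero, $G$ and $H$ are finite groups with unit $e$, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Definition}
Fix $\chi\in\Hom(H,k^*)$. A {\em sector module} is a finite dimensional space $A=\bigoplus_{g\in H}A_g$ with an $H$--action $\vp$ such that $\vp_g(A_h)\subset A_{ghg^{-1}}$ and
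\begin{equation}\label{self}
\vp_g|_{A_g}=\chi_g^{-1}\,id.
\end{equation}
A {\em crossed algebra} is a sector module with a graded, associative, unital product, on which $H$ acts by algebra automorphisms, such that
\begin{equation}\label{comm}
ab=\vp_g(b)\,a\qquad\text{for } a\in A_g .
\end{equation}
An {\em $H$--Frobenius algebra} is a crossed algebra with a linear form $\ve$, the {\em counit}, subject to the following conditions. The counit vanishes on $A_g$ for $g\neq e$, it satisfies $\ve\vp_g=\chi_g^{-2}\ve$, and the metric $\eta(a,b)=\ve(ab)$ is non--degenerate. Moreover, for $c\in A_{[g,h]}$ with left multiplication $l_c$, the numbers $t(g,h;c)=\chi_h\Tr(l_c\vp_h|_{A_g})$ satisfy the {\em trace axiom}
\begin{equation}\label{trace}
t(g,h;c)=t(h,g^{-1};\vp_{g^{-1}}c).
\end{equation}
This is the definition of [K2], written in terms of $\ve=\eta(\cdot,1)$.

If $A$ is $H$--Frobenius, so is $A\otimes R$ for any commutative Frobenius algebra $R$. Likewise the pull--back along $j:H'\to H$, with sectors $A_{j(h)}$, is $H'$--Frobenius.

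\subsection{Natural twists}
A {\em morphism} from a crossed $H$--algebra $A$ to a crossed $H'$--algebra $A'$ consists of a homomorphism $j:H\to H'$ and a unital algebra homomorphism $\psi:A\to A'$ with $\psi(A_h)\subset A'_{j(h)}$ and $\psi\vp_h=\vp_{j(h)}\psi$. Morphisms need not respect counits.

Fix $G$ and $\chi\in\Hom(G,k^*)$. Let $\F$ be the category whose objects are homomorphisms $p:H\to G$ together with an $H$--Frobenius algebra of character $\chi\circ p$. Its morphisms are those for which $j$ lies over $G$. We write $\bar h=p(h)$.

\subsubsection{Definition}
A {\em natural twist} $T$ assigns to every object $(p,A)$ of $\F$ a new $H$--Frobenius structure $T(A)$ on the vector space $A$, with the same unit, counit and character, in such a way that every morphism of $\F$ remains a morphism. Two twists are {\em isomorphic} if they are isomorphic as functors, by isomorphisms with $j=id$.

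\subsubsection{Discrete torsion}
Let $\a\in Z^2(G,k^*)$ be normalized. The twist $D_\a$ multiplies the product on $A_g\otimes A_h$ by $\a(\bar g,\bar h)$, and multiplies $\vp_g|_{A_h}$ by $\a(\bar g,\bar h)/\a(\bar g\bar h\bar g^{-1},\bar g)$. It is the sectorwise tensor product $A\hat\otimes k^{p^*\a}[H]$ with a twisted group ring. It preserves the axioms by [K2], and it is clearly natural. Cohomologous cocycles give isomorphic twists.

\subsection{Theorem}\label{main}
{\em
\begin{itemize}
\item[1)] For $\g=(\l,f)\in\GT$, formula (\ref{formula}) defines a natural twist $T_\g$. One has $T_\g T_{\g'}=T_{\g\g'}$, and $T_\g D_\a\simeq D_{\a'}T_\g$ with $[\a']=[\a]^\l$.
\item[2)] If $\g\neq1$, there are a finite group $H$ and an $H$--Frobenius algebra $A$ with trivial character such that $T_\g(A)$ is not isomorphic to any twist of $A$ by a class in $H^2(H,k^*)$.
\item[3)] Every natural twist is isomorphic to $D_\a T_\g$ for a unique pair $([\a],\g)$.
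\end{itemize}
Thus the isomorphism classes of natural twists form the group $H^2(G,k^*)\rtimes\GT$.}

\medskip
Parts 1) and 2) are proved in \S\ref{action} and part 3) in \S\ref{class}. Since $\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$ embeds into $\GT$ [B,I], it acts on $\F$ by $k$--linear functors, faithfully modulo discrete torsion.

\subsection{Small algebras}
We call a crossed algebra $B$ {\em small} if $B=k1\oplus I$ for a nilpotent, graded, $H$--stable ideal $I$.

\subsubsection{Lemma}\label{retract}
{\em Every small algebra $B$ is a retract of an $H$--Frobenius algebra with the same character.}

{\bf Proof.} For a sector module $M$ and commuting $g,h$ put $Z_M(g,h)=\chi_h\Tr(\vp_h|_{M_g})$. For a cyclic subgroup $C\subset H$ let $L_C=\chi^{-1}\otimes\mathrm{Ind}_C^Hk[C]$, where $C$ acts trivially on $k[C]$ and $w\otimes c$ has degree $wcw^{-1}$. Then
$$Z_{L_C}(g,h)=\#\{wC: w^{-1}\la g,h\ra w\subset C\}$$
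depends only on $\la g,h\ra$. By (\ref{self}), an element of $B_g$ generates a quotient of a summand of $L_{\la g\ra}$. Sector modules are semisimple, so there is an $M$ such that $B'=B\oplus M$ is a direct sum of modules $L_C$. Make $B'$ a small algebra by $IM=MI=MM=0$.

Let $B'^\vee$ be the dual space, with $B'^\vee_g=(B'_{g^{-1}})^*$. For $\xi\in B'^\vee$ and $b\in B'_g$ put
$$
(\vp_w\xi)(c)=\chi_w^{-2}\xi(\vp_w^{-1}c),\quad (\xi b)(c)=\xi(bc),\quad (b\xi)(c)=\chi_g^{-1}\xi(cb).
$$
This is an equivariant bimodule satisfying (\ref{self}). We have $b\xi=\vp_g(\xi)b$, because $cb=b\vp_g^{-1}(c)$. For $\xi$ of degree $h$ we have $\xi b=\vp_h(b)\xi$, because $c\vp_h(b)=\vp_{g^{-1}}(b)c=\chi_g bc$ for $c$ of degree $(hg)^{-1}$. Hence the square zero extension $A=B'\oplus B'^\vee$ is a small algebra which retracts onto $B$. The form $\ve(b+\xi)=\xi(1)$ gives a metric with the required invariance.

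If $c$ lies in the nilpotent ideal of $A$, both sides of (\ref{trace}) are traces of nilpotent maps. For $c=1$ the axiom reads $Z_A(g,h)=Z_A(h,g^{-1})$. It holds because $Z_A(g,h)=Z_{B'}(g,h)+Z_{B'}(g^{-1},h^{-1})$ depends only on $\la g,h\ra$. \qed

\section{Operations and the Grothendieck--Teichm\"uller group}

Let $F_n$ be the free profinite group on $x_1,\dots,x_n$. For $n=2$ we also write $x,y$. Let $\nu_i:F_n\to\Zh$ be the exponent sum in $x_i$. The centralizer of a member of a basis of $F_n$ is the closed subgroup which it generates [RZ, Theorem 9.1.12]. We denote the profinite pure braid group by $P_n$.

\subsection{Operations}
A {\em crossed set} is an $H$--set $S$ with a degree map $|\cdot|:S\to H$ satisfying $|ga|=g|a|g^{-1}$. The disjoint union of the sectors of a crossed algebra is an example. Products carry the diagonal action and the degree $|(a,b)|=|a||b|$. A tuple $w\in F_n^{\,n}$ defines an {\em operation} on $S_1\times\dots\times S_n$ by
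$$
a=(a_i)_i\mapsto\big(w_i(|a_1|,\dots,|a_n|)\,a_i\big)_i .
$$
Operations commute with maps of crossed sets. They determine the tuple, as one sees by taking for $H$ a finite quotient of $F_n$, and $S_i=H$ with $|g|=gx_ig^{-1}$. So composition makes $F_n^{\,n}$ a profinite monoid. The matrix $(\nu_j(w_i))$ is additive under composition. Let $E_n$ be the submonoid given by $\nu_i(w_i)=0$ for all $i$.

The map $\s(a,b)=(|a|b,a)$ defines an action of braids by operations followed by permutations, and a homomorphism $P_n\to E_n$. If $\Pi$ denotes the product of the entries in a crossed algebra, then $\Pi\b=\Pi$ for every braid $\b$, by (\ref{comm}). As $\s^2=(xyx^{-1},x)$, the submonoid
$$E=\{(u,v)\in E_2:\nu_2(u)=0\}$$
is a set of representatives for $P_2\backslash E_2$.

An operation can be applied to blocks. For $J=(u,v)$ we write for instance
$$J^{12,3}=\big(u(x_1x_2,x_3),\,u(x_1x_2,x_3),\,v(x_1x_2,x_3)\big).$$
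Taking a point for $S_i$ gives a homomorphism $d_i:E_n\to E_{n-1}$. On braids these two constructions double and delete a strand.

\subsubsection{Remark}\label{probe}
Let $O$ be $H$ with the left translation action and constant degree $e$. The kernel of the deletion $d_0:P_{n+1}\to P_n$ of a strand $0$ is topologically generated by braids $t_1,\dots,t_n$. In $t_j$ the strand $0$ moves to the right by crossings $\s$ until it is next to strand $j$, winds around it by $\s^2$, and returns. On $O\times S_1\times\dots\times S_n$ it acts by $(o,a)\mapsto(|a_j|o,a)$. Hence $t_j\mapsto x_j$ identifies this kernel with $F_n$, and by induction $P_n\to E_n$ is injective.

\subsection{Test algebras}\label{test}
For $h_1,\dots,h_n\in H$ let $V_i$ be the sector module freely generated by an element $a_i$ of degree $h_i$. Let $W(H;h_1,\dots,h_n)$ be the tensor algebra of $\bigoplus V_i$, divided by (\ref{comm}) and by all products with two factors from the same $V_i$. Property (\ref{self}) passes to products by (\ref{comm}), so this is a small algebra. It is graded by weights, which are subsets of $\{1,\dots,n\}$. Its top weight space is the space of coinvariants $(V_1\otimes\dots\otimes V_n)_{P_n}$.

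Fix a homomorphism $F_n\to G$. Call a finite quotient $H$ of $F_n$ {\em large} if this homomorphism factors through $H$ and there is an $N\geq2$ such that the $x_i$ have order $N$ in $H$ and $(\nu_i):F_n\to(\Z/N)^n$ factors through $H$. Large quotients are cofinal.

For large $H$ and $h_i=x_i$, the $\vp_w(a_i)$ with $w\in H$ and $\nu_i(w)=0$ are a basis of $V_i$. Pure braids permute the resulting basis of the tensor product. So the elements $\Pi w(a_1,\dots,a_n)$, with $w$ running through the $P_n$--orbits on the image of $E_n$ in $H^n$, are a basis of the top weight space.

A {\em measure} on a profinite set is a linear form on its locally constant $k$--valued functions. We conclude that every family of top weight vectors, compatible as $H$ varies, equals
\begin{equation}\label{measure}
\int\Pi w(a_1,\dots,a_n)\,d\mu(w)
\end{equation}
for a unique measure $\mu$ on $P_n\backslash E_n$.

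\subsection{Admissible pairs}
For $\l\in\Zh^*$ let $S^\l$ be $S$ with the degree $|\cdot|^\l$. Let $w_\l$ be the operation $w$ computed with these degrees. For $J\in E$ and a parenthesized word $r$, let $J_r$ be obtained by applying $J$ to every bracket, starting from the inside. Thus $J_{(12)3}=J^{12,3}(J\times1)$ and $J_{1(23)}=J^{1,23}(1\times J)$.

\subsubsection{Definition}
A pair $(\l,J)\in\Zh^*\times E$ is {\em admissible} if
\begin{itemize}
\item[A1)] $|J(a,b)|^\l=|a|^\l|b|^\l$ identically,
\item[A2)] $J\s_\l\in P_2\,\s J$,
\item[A3)] $J_{1(23)}\in P_3\,J_{(12)3}$.
\end{itemize}

Let $M$ be a crossed algebra, or a monoid in crossed sets satisfying (\ref{comm}). Its {\em twist} by an admissible pair is $M^\l$ with the product $a*b=\Pi J(a,b)$. This product is equivariant, and it has the old unit because $J\in E$. By A1)--A3) it is graded, satisfies (\ref{comm}) and is associative. Twisting first by $(\l',J')$ and then by $(\l,J)$ is twisting by
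\begin{equation}\label{law}
(\l',J')(\l,J)=(\l'\l,J'J_{\l'}).
\end{equation}

\subsubsection{Lemma}\label{invert}
{\em If $(\l,J)$ is admissible, then $J$ is invertible.}

{\bf Proof.} Write $J=(u,v)$. We use the partitioned permutations of [CMSS]. These are the pairs $(g,\pi)$, where $g$ is a permutation of $\{1,\dots,n\}$ and $\pi$ is a partition into $g$--stable blocks. They form a crossed set under conjugation, with degree $g$. The product $(gh,\pi\vee\pi')$ satisfies (\ref{comm}).

In the twist, the partition of $(g,\pi)*(h,\pi')$ is $u\pi\vee v\pi'$. It refines $\pi\vee\pi'$, since $u(g,h)$ and $v(g,h)$ lie in $\la g,h\ra$. It has a single block whenever $\pi$ has.

Let $[g]$ consist of $g^{1/\l}$ and the partition into cycles of $g$. Its new degree is $g$. Suppose that $g=\tau_1\cdots\tau_q$, where each $\tau_i$ transposes two points in one cycle of $g$. The partition of $[\tau_1]*\dots*[\tau_q]$ refines the cycle partition and has $g$--stable blocks. So this product is $[g]$.

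Now let $\la g,h\ra$ be transitive. Then $[g^\l]*[h^\l]$ is a product of elements $[\tau]$ whose transpositions are the edges of a connected graph. By (\ref{comm}) we can move the factors belonging to a spanning tree to the front without changing them. The transpositions of a tree multiply to an $n$--cycle [De]. So these factors have a product with a single block, and hence $[g^\l]*[h^\l]$ has a single block. This says that $\la ugu^{-1},vhv^{-1}\ra$ is transitive.

Therefore the image of $\theta:x\mapsto uxu^{-1},\ y\mapsto vyv^{-1}$ is transitive on every finite transitive $F_2$--set. So $\theta$ is onto, and thus an automorphism of $F_2$. Then $(\theta^{-1}(u^{-1}),\theta^{-1}(v^{-1}))$ is a left inverse of $J$. In a profinite monoid a left inverse is an inverse. \qed

\subsection{Reminder}
The operad $\PaB$ has the parenthesized words as objects and the profinite braids between them as morphisms. It is topologically generated by $\s:12\to21$ and the associator $\Phi:(12)3\to1(23)$, whose braid is trivial. The group $\GT$ consists of the continuous automorphisms of $\PaB$ which fix the objects. Each of them satisfies
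$$\g(\s)=\s^\l,\qquad \g(\Phi)=\Phi f(\s_1^2,\s_2^2),$$
where $\l=2m+1\in\Zh^*$ and $f$ lies in the closed commutator subgroup of $F_2$. See [Dr, \S4] and [Fr,H,DLL]. Since $f(x,1)=f(1,y)=1$, the automorphism $\g$ commutes with deleting strands.

\subsection{Theorem}\label{adm}
{\em The admissible pairs form a group under (\ref{law}). The formula
$$\Gamma_{\l,J}(\b)=J_{r'}\,\b_\l\,J_r^{-1}\qquad(\b:r\to r')$$
defines an isomorphism of this group with $\GT$. If $\Gamma_{\l,J}=(\l,f)$, then $J^{-1}=(u,v)$ with}
\begin{equation}\label{uv}
u=f(x,(xy)^{-1}),\qquad v=u\,x^{-m}f(x,y)^{-1}.
\end{equation}

{\bf Proof.} {\em Step 1: the homomorphism.} Suppose that $J$ is invertible and satisfies A1). Then $J$ is a natural isomorphism $S^\l\times S'^\l\to(S\times S')^\l$, that is, a monoidal structure on the functor $S\mapsto S^\l$. The map $\Gamma_{\l,J}$ is transport of structure along this monoidal functor. It therefore respects composition and operadic insertion, and it turns (\ref{law}) into composition of maps.

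Conditions A2) and A3) say that $\Gamma_{\l,J}(\s)$ and $\Gamma_{\l,J}(\Phi)$ are braids. By Remark \ref{probe} this means that $\Gamma_{\l,J}$ is an endomorphism of $\PaB$. Together with Lemma \ref{invert}, this shows that the admissible pairs form a closed submonoid of the profinite group $E^*\rtimes\Zh^*$, where $E^*$ is the group of units of $E$. A closed submonoid of a profinite group is a subgroup. So $\Gamma$ is a homomorphism to $\GT$. The matrix $(\nu_j(w_i))$ of $\Gamma_{\l,J}(\s^2)$ is $\l$ times that of $\s^2$, whence $\Gamma_{\l,J}(\s)=\s^\l$.

{\em Step 2: injectivity.} Let $\Gamma_{\l,J}=id$ and $J=(u,v)$. Then $\l=1$ and $J_{1(23)}=J_{(12)3}$. The first entries give $u(x_1,x_2x_3)=u(x_1x_2,x_3)\,u(x_1,x_2)$. Put $x_2=x_1^{-1}$. As $u$ has exponent sums zero, we get $u(x_1,x_1^{-1}x_3)=1$, so $u=1$. By A1), $v$ now centralizes $y$. Since $\nu_2(v)=0$, we get $v=1$.

{\em Step 3: surjectivity.} Let $\g\in\GT$. We add a letter $0$, which always carries the crossed set $O$, and we label coordinates by letters. For a word $r$ and a letter $i$ of $r$, let $r^i$ be $r$ with $i$ replaced by $(0i)$. Let $\kappa_{r,i}:0r\to r^i$ be the braid which moves strand $0$ to the right by crossings $\s$.

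Deleting strand $0$ turns $\kappa_{r,i}$, and hence $\g(\kappa_{r,i})$, into the identity. So $\g(\kappa_{r,i})$ acts by $(o,a)\mapsto(w_i^{-1}o,a)$ for some $w_i\in F_n$. Put $K_r=(w_i)_i$ and $K=K_{12}=(u,v)$. With $\rho_i(o,a)=o^{-1}a_i$ this reads
$$K_r(a)_i=\rho_i\,\g(\kappa_{r,i})(e,a).$$

Deleting strand $1$ or $2$ shows that $u(x,1)=u(1,y)=v(1,y)=1$, so $K\in E$. For a word with three letters, $\kappa_{r,i}$ is a braid $\kappa$ for the outer bracket with one strand doubled, followed, if $i$ lies in the inner bracket, by a braid $\kappa$ for that bracket. As $\g$ respects insertion, we get
$$K_{(12)3}=(K\times1)K^{12,3},\qquad K_{1(23)}=(1\times K)K^{1,23}.$$

In $\mathrm{Aut}(0(12))$ we have $t_i=\kappa_{12,i}^{-1}\s^2\kappa_{12,i}$, and $t_1t_2$ is $\s^2$ with the second strand doubled. Under the identification of Remark \ref{probe}, $\g$ therefore sends $x$, $y$ and $xy$ to $ux^\l u^{-1}$, $vy^\l v^{-1}$ and $(xy)^\l$. Consequently
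\begin{equation}\label{degree}
ux^\l u^{-1}\,vy^\l v^{-1}=(xy)^\l .
\end{equation}
Moreover $\g$ is an automorphism of $\ker d_0$. Hence $K$ is invertible, as at the end of the proof of Lemma \ref{invert}. Equation (\ref{degree}) is A1) for $J=K^{-1}$.

For $\b:r\to r'$ let $\b^i:r^i\to r'^i$ be $\b$ with strand $i$ doubled. Then $\g(\b^i)=\g(\b)^i$ acts on $o$ and $a_i$ by the same group element, so it preserves $\rho_i$. Let $0\b$ be $\b$ with a straight strand $0$ added on the left. We have the identities of braids
\begin{gather*}
\kappa_{1(23),i}\,(0\Phi)=\Phi^i\,\kappa_{(12)3,i}\qquad(i=1,2,3),\\
\kappa_{21,1}\,(0\s)=\s^{[1]}\,\kappa_{12,1},\qquad
\kappa_{21,2}\,(0\s)\,t_1=\s^{[2]}\,\kappa_{12,2},
\end{gather*}
where $\s^{[i]}$ stands for $\b^i$ with $\b=\s$. In the second line the two sides are $\s_1\s_2$ and $\s_2\s_1^2$ respectively.

Apply $\g$, evaluate at $(e,a)$, and apply $\rho_i$. The first line gives $K_{1(23)}\g(\Phi)=K_{(12)3}$. Recall that $\g(t_1)$ multiplies $o$ by $|K(a)_1|^\l$. So the second line says that the coordinates of $K\g(\s)(a)$ labelled $1$ and $2$ are $K(a)_1$ and $|K(a)_1|^\l K(a)_2$. That is, $K\g(\s)=\s_\l K$. Thus $\Gamma_{\l,J}$ agrees with $\g$ on $\Phi$ and $\s$. It follows that $(\l,J)$ is admissible and $\Gamma_{\l,J}=\g$.

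{\em Step 4: the formula.} We have $\kappa_{12,1}=\Phi^{-1}$ and $\s_1^2=t_1$, while $\s_2^2$ differs from $(t_1t_2)^{-1}$ by a central element. Hence $u=f(x,(xy)^{-1})$. The braid $\kappa_{12,2}$ is the composite $0(12)\to(01)2\to(10)2\to1(02)$. The images of these three maps under $\g$ multiply $o$ by $u^{-1}$, $x^m$ and $f(x,y)$. So $v^{-1}=f(x,y)x^mu^{-1}$. \qed

\section{The action of $\GT$}\label{action}

\subsection{Definition}
Let $\g=\Gamma_{\l,J}$. We define $T_\g$ to be the twist by the inverse pair $(\l,J)^{-1}=(\l^{-1},(J^{-1})_{\l^{-1}})$. Explicitly, with $u,v$ as in (\ref{uv}),
$$T_\g(A)_g=A_{g^\l},\qquad a*b=\vp_{u(g,h)}(a)\,\vp_{v(g,h)}(b)\quad(a\in A_{g^\l},\ b\in A_{h^\l}).$$
This is (\ref{formula}). The construction commutes with all morphisms of crossed algebras, and $T_\g T_{\g'}=T_{\g\g'}$ by (\ref{law}).

\subsection{Proposition}
{\em If $A$ is an $H$--Frobenius algebra, so is $A'=T_\g(A)$, with the same counit and character.}

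{\bf Proof.} As $g$ is a power of $g^\l$, property (\ref{self}) holds in $A'$. So $A'$ is a crossed algebra. On $A'_g\otimes A'_{g^{-1}}$ the elements $u,v$ are powers of $g$, so the new product is a non--zero multiple of the old one. Hence the new metric is non--degenerate.

It remains to prove (\ref{trace}) for the traces $t'$ of $A'$. We reduce this to the case of an Abelian group, where it becomes an instance of the Galois symmetry of modular invariants, cf.\ [CG]. Fix $g,h$. We may assume that $k$ is algebraically closed and that $H=\la g,h\ra$.

{\em Step 1: reduction to units.} Let $\pi$ be a primitive idempotent of $A_e$. It is central, and $\pi*a=\pi a$. By (\ref{comm}), $\pi A_g=0$ unless $\vp_g\pi=\pi$. Moreover $l_c\vp_h$ maps $\pi A$ to $\vp_h(\pi)A$. So only the $H$--invariant $\pi$ contribute to either side of (\ref{trace}), both in $A$ and in $A'$. For these, $\pi A$ is $H$--Frobenius. We may thus assume that $A_e$ is local, with maximal ideal $\mathfrak m$.

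For any $g_1,h_1$ and any non--unit $c\in A_{[g_1,h_1]}$ we have $t(g_1,h_1;c)=0$. Indeed, if $n$ is the order of $h_1$, then $(l_c\vp_{h_1})^n$ is multiplication by $c\,\vp_{h_1}(c)\cdots\vp_{h_1}^{n-1}(c)$. This is a non--unit of degree $[g_1,h_1^n]=e$, so it is nilpotent. Now $t'(g,h;c)$ is a multiple of $t(g^\l,vh;\vp_uc)$, with $u,v$ evaluated at $([g,h],hgh^{-1})$. The other side of the axiom has the same form. So both sides vanish if $c$ is not a unit of $A$.

A sector which contains a unit $c$ equals $kc\oplus\mathfrak mc$. It is therefore enough to check the axiom for one unit $c\in A_{[g,h]^\l}$, assuming that there is one. In that case $A_{[g,h]}$ also contains a unit $c_0$. Units of $A_e$ are central and have roots of all orders, so we can choose $c_0$ of finite order.

{\em Step 2: trivializing the commutator subgroup.} This step uses the idea of Whitehead's free crossed modules [W]. Let $F$ be the discrete free group on $x,y$, mapped to $H$ by $x\mapsto g$, $y\mapsto h$. Its commutator subgroup $F'$ is the fundamental group of the square grid, and is free on the elements $x^iy^j[x,y]y^{-j}x^{-i}$ with $i,j\in\Z$. Define a homomorphism $\zeta$ from $F'$ to the units of $A$ by sending this generator to $\vp_{x^iy^j}(c_0)$.

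The degree of $\zeta(n)$ is the image of $n$ in $H$. By (\ref{comm}), conjugation by $\zeta(n)$ is therefore $\vp_n$. Writing $w\in F$ as $nx^iy^j$ with $n\in F'$, we find $\zeta(w[x,y]w^{-1})=\vp_w(c_0)$. So $\zeta$ is $F$--equivariant.

The image of $\zeta$ is generated by a finite, conjugation invariant set of elements of finite order. It is finite by Dietzmann's lemma [R, 14.5.7]. Thus $F/\ker\zeta$ is an extension of $\Z^2$ by a finite group, and hence residually finite. It has a finite quotient which maps onto $H$ and into which $F'/\ker\zeta$ embeds. We pull $A$ back to this quotient, which does not change the traces in question. So we may assume that $\zeta$ is an equivariant homomorphism on $[H,H]$, with $\zeta(n)\in A_n$.

{\em Step 3: the Abelian quotient.} The left ideal generated by the elements $\zeta(n)-1$ is two--sided and $H$--stable. The quotient $B$ is a crossed algebra for $Q=H/[H,H]$, and each sector of $A$ maps bijectively onto the corresponding sector of $B$. For $q,q'\in Q$ put $Z(q,q')=\chi_{q'}\Tr(\vp_{q'}|_{B_q})$.

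The trace axiom of $A$, applied to the elements $\zeta([g_1,h_1])$, gives $Z(q,q')=Z(q',q^{-1})$. Property (\ref{self}) gives $Z(q,qq')=Z(q,q')$. So $Z$ is invariant under $SL_2(\Z)$, and hence under $SL_2(\Z/|Q|)$.

Take $c=\zeta([g,h]^\l)$. As $T_\g$ commutes with the morphism $A\to B$, the two sides of the axiom for $A'$ are $Z(g^\l,h)$ and $Z(h^\l,g^{-1})$. The second pair is obtained from the first by $(q,q')\mapsto(q'^{\,\l},q^{-1/\l})$, which has determinant one. \qed

\subsection{Lemma}
{\em $T_\g D_\a\simeq D_{\a'}T_\g$, where $[\a']=[\a]^\l$.}

{\bf Proof.} The twist $T_\g$ commutes with $\hat\otimes$ and with pull--back. It turns $k^\a[G]$ into an algebra with one--dimensional sectors and non--zero products, that is, into some $k^{\a'}[G]$. So we only need to find $[\a']$.

Let $C\subset k^*$ be generated by the values of $\a$, and let $\tilde G\subset k^\a[G]$ be the corresponding central extension of $G$ by $C$. It is a group under $*$ as well, and as such it has the class $[\a']$. Choose $N$ divisible by $|G|$ and by the order of the torsion subgroup of $C$. Then $H^2(G,C)\to H^2(G,C/C^N)$ is injective.

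In the finite group $\tilde G/C^N$, equation (\ref{degree}) reads $a^\l*b^\l=(ab)^\l$. So $a\mapsto a^\l$ is an isomorphism from the old extension to the new one. It induces the identity on $G$ and the $\l$--th power on $C/C^N$. Hence $[\a']=[\a]^\l$. \qed

\medskip
This completes the proof of Theorem \ref{main} 1).

\subsection{Proof of Theorem \ref{main} 2)}
Let $H$ be a large quotient of $F_2$, with trivial character. Let $B$ be the quotient of $W(H;x,y)$ by all products of homogeneous elements of $V_1$ and $V_2$ whose pair of degrees is not simultaneously conjugate to $(x,y)$. The braid $\s^2$ acts on pairs of degrees by simultaneous conjugation, so $a_1a_2\neq0$ in $B$.

Let $A=B'\oplus B'^\vee$ be as in Lemma \ref{retract}. Then $A_xA_y\neq0$, and this remains true after any twist by discrete torsion. Consider a non--zero product of two homogeneous elements of $A$, and project their degrees to $(\Z/N)^2$. By construction, either one of the two degrees or their sum is zero, or they are two distinct members of $\{(1,0),(0,1),(-1,-1)\}$.

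Suppose that $T_\g(A)_x*T_\g(A)_y\neq0$. This product is $A_{ux^\l u^{-1}}A_{vy^\l v^{-1}}$, and its degrees project to $(\l,0)$ and $(0,\l)$. So $\l\equiv1$ modulo $N$, and the factors lie in $V_1$ and $V_2$. Hence $(uxu^{-1},vyv^{-1})$ is conjugate to $(x,y)$ in $H$.

If this happens for all large $H$, then $\l=1$, and by compactness $(uxu^{-1},vyv^{-1})=w(x,y)w^{-1}$ for some $w\in F_2$. By (\ref{degree}), $w$ centralizes $xy$, so it is a power of $xy$. Also $w^{-1}u$ is a power of $x$ and $w^{-1}v$ is a power of $y$. Since $(u,v)\in E$, we get $w=u=v=1$. Thus $\g=1$ by Theorem \ref{adm}. \qed

\section{The classification}\label{class}

Let $T$ be a natural twist. We write $*$ for its product and $\vp'$ for its action.

\subsection{Part I: Universal formulas}
By Lemma \ref{retract}, a small algebra $B$ is the image of an idempotent endomorphism of an object $A$ of $\F$. So $B$ is a crossed subalgebra of $T(A)$, which we call $T(B)$. A morphism between small or Frobenius algebras extends, by means of the retractions, to a morphism of $\F$. Hence $T(B)$ does not depend on the choices, and $T$ preserves all these morphisms. In the same way, isomorphisms between twists extend to small algebras.

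Put $R_1=k[s]/(s^2)$ and $R_2=k[s,t]/(s^2,t^2)$. Rescaling the variables gives automorphisms of $A\otimes R_n$, and rescaling the generators gives automorphisms of the test algebras. So after twisting, the weight spaces are still graded and $H$--stable, and $*$ adds weights.

In particular $s*t=d\,st$ in $T(R_2)$ for some $d\in k$. We have $d\neq0$, since otherwise $s,t,st$ would span a three--dimensional isotropic subspace of a four--dimensional Frobenius algebra.

In $T(A\otimes R_2)$ the elements $s,t,st$ come from the trivial group. So they have degree $e$ and are central. They are also invariant. Indeed, in $T(R_1)$, regarded as a small $H$--algebra, $\vp'_g$ multiplies $s$ by a non--zero scalar. The morphisms $s\mapsto s,t,st$ show that it multiplies $s$, $t$ and $st$ by this same scalar. As $s*t=d\,st$, the scalar is $1$.

\subsubsection{Definition}
Let $T^\flat(A)$ be the space $A$ with the grading and the action of $As\subset T(A\otimes R_1)$, and with the product $\circ$ given by
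$$(as)*(bt)=d\,(a\circ b)\,st\qquad\text{in }T(A\otimes R_2).$$
This construction commutes with morphisms, and $1\circ1=1$.

\subsubsection{Lemma}\label{universal}
{\em There is a function $\l:G\to\Zh$, and for $\bar g,\bar h\in G$ there are measures $\mu_{\bar g,\bar h}$ on $E$ and $\mu'_{\bar g,\bar h}$ on $\ker\nu_2\subset F_2$, with the following property. For all $A$, $a\in A_g$ and $b\in A_h$, the element $a$ has degree $g^{\l(\bar g)}$ in $T^\flat(A)$, and there}
$$\vp'_g(b)=\int\vp_{w(g,h)}(b)\,d\mu'_{\bar g,\bar h}(w),\qquad a\circ b=\int\Pi J(a,b)\,d\mu_{\bar g,\bar h}(J).$$

{\bf Proof.} Map $x$ to $\bar g$ and $y$ to $\bar h$. The generator of $W(\Z/N;x)$ spans a weight space, so it is homogeneous after twisting. Its new degrees are compatible as $N$ varies and define $\l(\bar g)$.

Let $H$ run through the large quotients of $F_2$. In $T(W(H;y))$, the image of the generator under $\vp'_x$ has weight one. These images form a compatible family and define $\mu'_{\bar g,\bar h}$. In $T(W(H;x,y))$, the elements $d^{-1}a_1*a_2$ form a compatible family of top weight. They define $\mu_{\bar g,\bar h}$ by (\ref{measure}).

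The formulas now follow by applying the morphisms from these test algebras to $A\otimes R_1$ and $A\otimes R_2$ which send the generators to $as$, to $bs$, and to $as$ and $bt$ respectively. \qed

\subsubsection{Lemma}
{\em Define $\Psi:A\to A$ by $a*s=\Psi(a)s$. Then $\Psi$ is a natural isomorphism $T(A)\to T^\flat(A)$.}

{\bf Proof.} The map $\Psi$ is natural and $\Psi(1)=1$. It is graded and equivariant because $s$ is invariant of degree $e$. By naturality we also have $a*t=\Psi(a)t$ and $a*(st)=\Psi(a)st$. So
$$d\,\Psi(a*b)\,st=(a*b)*(s*t)=(a*s)*(b*t)=d\,(\Psi(a)\circ\Psi(b))\,st,$$
and $\Psi$ is multiplicative.

Suppose that $\Psi(a)=0$. For $b\in A$ write $a*(bs)=cs$. Then $d\,(c\circ1)st=(a*t)*(bs)=0$. By Lemma \ref{universal}, the map $c\mapsto c\circ1$ is a scalar on each of the original sectors, and the scalar on $A_e$ is $1$. So $c$ has no component in $A_e$, and $\ve(c)=0$.

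The counit of $A\otimes R_1$ is $b'+bs\mapsto\ve(b)$. We have just seen that it vanishes on $a*(As)$, and it vanishes on $a*A\subset A$. Since $T(A\otimes R_1)$ is Frobenius with this counit, $a=0$. So $\Psi$ is bijective. \qed

\medskip
Hence $T^\flat(A)$ is an $H$--Frobenius algebra with unit $1$ and counit $\ve\Psi^{-1}$. From now on we work with $T^\flat$. The identities of crossed algebras hold for it on the test algebras as well. The unit axiom shows that $\mu_{\bar g,e}$ and $\mu_{e,\bar g}$ have total mass $1$.

\subsection{Part II: The grading and the action}

\subsubsection{Lemma}
{\em The function $\l$ is a constant in $\Zh^*$, and $\vp'_g|_{A_h}$ is a multiple of $\vp_g|_{A_h}$ by a scalar depending only on $\bar g$ and $\bar h$.}

{\bf Proof.} Map $x$ to $\bar g$ and $y$ to $e$. In $W(H;x,y)$ with $H$ large, $a_1\circ a_2\neq0$ because $\mu_{\bar g,e}$ has mass $1$. Take a non--zero component, of original degree $z$. Its new degree is $z^{\l(\bar z)}=x^{\l(\bar g)}y^{\l(e)}$. The image of $z$ in $(\Z/N)^2$ is $(1,1)$, so $\l(\bar g)\equiv\l(e)$ modulo $N$. Thus $\l$ is constant.

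Suppose that a prime $\ell$ divides $\l$. Take $H=\Z/\ell$ with trivial $p$, and $A=k[H]$. Then $T^\flat(A)$ is concentrated in degree $e$. By Lemma \ref{universal}, $\vp'_h$ multiplies each group element by a scalar. The augmentation $k[H]\to k$ is a morphism over $H\to\{e\}$, so these scalars are $1$. For $h\neq e$ the trace axiom now gives $\ell=\Tr(\vp'_h|_{T^\flat(A)_e})=\dim T^\flat(A)_h=0$, which is absurd. So $\l\in\Zh^*$.

Lastly, let $b$ be the generator of $W(H;y)$, for a large quotient $H$ of $F_2$. Then $\vp'_x(b)$ has new degree $xy^\l x^{-1}$. So $\mu'_{\bar g,\bar h}$ is concentrated on the $w$ with $wyw^{-1}=xyx^{-1}$ in $H$. This holds for all large $H$. The only solution in $\ker\nu_2\subset F_2$ is $w=x$. By compactness, $\mu'_{\bar g,\bar h}$ is a multiple of the point mass $\delta_x$. \qed

\subsection{Part III: The product}
As $\l$ is a unit, we can re--index, so that $\mu_{\bar g,\bar h}$ is the measure for two factors whose {\em new} degrees lie over $\bar g$ and $\bar h$. Let $\a(\bar g,\bar h)$ be its total mass. Since $\circ$ is graded, the measures are concentrated on the $J$ which satisfy A1).

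\subsubsection{Lemma}
{\em There is a single $J\in E$ such that $\mu_{\bar g,\bar h}=\a(\bar g,\bar h)\delta_J$ for all $\bar g,\bar h$. Moreover $\a\in Z^2(G,k^*)$, and $(\l,J)$ satisfies A1) and A3).}

{\bf Proof.} Apply (\ref{measure}) to the equation $(a_1\circ a_2)\circ a_3=a_1\circ(a_2\circ a_3)$, with new degrees over $\bar g,\bar h,\bar l$. It says that two measures on $P_3\backslash E_3$ agree. The first is the image of $\mu_{\bar g\bar h,\bar l}\otimes\mu_{\bar g,\bar h}$ under $(J,J')\mapsto J^{12,3}(J'\times1)$. The second is the image of $\mu_{\bar g,\bar h\bar l}\otimes\mu_{\bar h,\bar l}$ under $(J,J')\mapsto J^{1,23}(1\times J')$.

The map $(d_1,d_2,d_3):P_3\backslash E_3\to E^3$ sends these two elements to $(J,J,J')$ and $(J',J,J)$. With $\Delta$ denoting push--forward along the diagonal, we obtain
\begin{equation}\label{key}
\Delta\mu_{\bar g\bar h,\bar l}\otimes\mu_{\bar g,\bar h}=\mu_{\bar h,\bar l}\otimes\Delta\mu_{\bar g,\bar h\bar l}.
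\end{equation}
Put $\bar l=e$ and integrate out the first coordinate. This gives
\begin{equation}\label{diag}
\mu_{\bar g\bar h,e}\otimes\mu_{\bar g,\bar h}=\Delta\mu_{\bar g,\bar h}.
\end{equation}
For $\bar h=e$, equation (\ref{diag}) says that $\mu_{\bar g,e}$ is multiplicative on locally constant functions. It has mass $1$, so it is a point mass $\delta_{J(\bar g)}$. Equation (\ref{key}) with $\bar h=\bar l=e$ shows that $J(\bar g)=J(e)=:J$. Integrating out the second coordinate in (\ref{diag}) now gives $\mu_{\bar g,\bar h}=\a(\bar g,\bar h)\delta_J$.

The total masses in (\ref{key}) give the cocycle identity for $\a$. By Lemma \ref{retract}, there are objects of $\F$ with a non--zero sector over any given element of $G$. Their twists have non--degenerate metrics, so $\a(\bar g^{-1},\bar g)\neq0$. The identity $\a(\bar g^{-1},\bar g)=\a(\bar g^{-1},\bar g\bar h)\,\a(\bar g,\bar h)$ shows that $\a$ never vanishes.

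Finally, A1) holds because $J$ is the support of the measures, and A3) is the equality of the two measures on $P_3\backslash E_3$. \qed

\subsubsection{Proof of Theorem \ref{main} 3)}
In $W(H;x,y)$ with $H$ large, let $\vp'_{x^\l}(a_2)=\b\,\vp_{x^\l}(a_2)$ with $\b\in k$. Then (\ref{comm}) for $T^\flat$ reads
$$\a(\bar g,\bar h)\,\Pi J(a_1,a_2)=\b\,\a(\bar g\bar h\bar g^{-1},\bar g)\,\Pi\,\s^{-1}J\s_\l(a_1,a_2).$$
Both sides are non--zero multiples of basis vectors from \S\ref{test}. Comparing the vectors, for all large $H$, gives A2). Comparing the coefficients shows that $\b$ is the scalar prescribed by $D_\a$. So $(\l,J)$ is admissible, and $T^\flat$ is the twist by $(\l,J)$ followed by $D_\a$. By Theorem \ref{adm},
$$T\simeq D_\a T_\g\qquad\text{with }\g=\Gamma_{\l,J}^{-1}.$$

For uniqueness it suffices, by part 1), to consider the case $D_\a T_\g\simeq id$. On objects with trivial $p$ the twist $D_\a$ is the identity, so $\g=1$ by part 2). A natural isomorphism $D_\a\to id$ multiplies the generator of $W(\Z/N;x)$ by a scalar $\b(\bar x)$ which does not depend on $N$. Map this generator to $a_1$, $a_2$ and $a_1a_2$ in $W(H;x,y)$. We find $\a(\bar g,\bar h)\b(\bar g\bar h)=\b(\bar g)\b(\bar h)$, so $[\a]$ is trivial. \qed

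\subsubsection{Remark}
In [K2] two twists are called isomorphic if they give isomorphic results on each algebra, without any naturality. For trivial $\chi$ this leads to the same classification. Indeed, part 2) detects $\g$, and the group ring $k[G]$ detects $[\a]$.

\section{Twists for a single group}

One might hope that Theorem \ref{main} 3) remains true for twists which are only defined on $G$--Frobenius algebras, and only commute with morphisms over $id_G$. This is not the case.

\subsection{Proposition}
{\em Let $k$ be algebraically closed, let $\chi$ be trivial, and let $G=(\Z/\ell)^2$ for a prime $\ell\geq5$. There are at least $\ell^{(\ell+1)(\ell-3)}$ pairwise non--isomorphic invertible twists of $G$--Frobenius algebras which commute with all morphisms over $id_G$ and keep the grading, the action and the metric. The natural twists give at most $2\ell^2$ isomorphism classes.}

{\bf Proof.} The last statement holds because $H^2(G,k^*)$ has order $\ell$, and because for this group (\ref{formula}) depends only on $\l$ modulo $2\ell$.

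Decompose $A$ into the spaces $A_\xi$, where $\xi=(g,\psi)\in G\times\Hom(G,k^*)$ and $A_\xi$ is the $\psi$--eigenspace in $A_g$. By (\ref{self}) only the $\xi$ with $\psi(g)=1$ occur. They form the cone $\mathcal Q$ of a split quadratic form on $\mathbb{F}_\ell^4$. This cone contains $(\ell+1)^2$ lines, and $2(\ell+1)$ planes which fall into two rulings. Each line lies in one plane of each ruling. If a product of two or three spaces $A_\xi$ is non--zero, then the indices and their pairwise sums lie in $\mathcal Q$. So the indices lie in one of the planes.

Let $\b:\mathcal Q\to k^*$ restrict to a character on each line. These functions form a group of order $\ell^{(\ell+1)^2}$. If $\xi,\xi'$ span a plane of the first ruling, multiply the product on $A_\xi\otimes A_{\xi'}$ by $\b(\xi)\b(\xi')/\b(\xi+\xi')$. Leave all other products unchanged. On every plane this factor is a symmetric coboundary, so associativity and (\ref{comm}) persist. The metric is unchanged. Only the component of $c$ in $A_0$ contributes to (\ref{trace}), and multiplication by it is unchanged too. So we obtain a twist, which depends multiplicatively on $\b$.

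Suppose that this twist is naturally isomorphic to the identity. By Lemma \ref{retract}, the isomorphism extends to small algebras. On the algebra $k\oplus ka$, with $a$ of type $\xi$ and $a^2=0$, it multiplies $a$ by a scalar $\tau(\xi)$. For $\xi,\xi'$ in one plane, consider the small algebra with basis $1,a,a',aa'$. It shows that our factor equals $\tau(\xi)\tau(\xi')/\tau(\xi+\xi')$.

Thus $\tau$ is a character on each plane of the second ruling, and $\b/\tau$ is a character on each plane of the first. These $2(\ell+1)$ characters determine $\b$. So at most $\ell^{4(\ell+1)}$ functions $\b$ give the trivial class, and the bound follows. \qed

\end{document}
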